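# The Sharp Folding Numbers of Surfaces and 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donatini and Frosini proved that the natural pseudo-distance between two $C^1$ functions on a closed surface is $1$, $\frac12$ or $\frac13$ times a difference of critical values. They left open whether the last case occurs. Using the compatible presentations that Cardona, Curry, Lam and Lesnick developed for merge trees, we show that it does, on every closed non-orientable surface of genus at least five. We also show that the theorem has no analogue in dimension three: every closed 3-manifold requires every factor $\frac1k$. The second construction extends to all closed manifolds of higher dimension.

## 1 Introduction

### 1.1 Overview

Let $M$ be a closed connected smooth manifold. The *natural pseudo-distance* between continuous functions $f,g:M\to\mathbb R$ is
$$d(f,g)=\inf_h\|f-g\circ h\|_\infty ,$$
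where $h$ ranges over the homeomorphisms of $M$. It is a basic measure of dissimilarity in shape comparison, and distances between persistence diagrams serve as computable lower bounds for it [5, 10].

The infimum need not be attained, but its possible values are very restricted. Consider the equation
$$k\cdot d(f,g)=|c-c'|,\tag{1}$$
where $k$ is a positive integer and each of $c,c'$ is a critical value of $f$ or of $g$.

**Theorem 1.1 (Donatini and Frosini [7, 8]).** *Let $f,g:M\to\mathbb R$ be $C^1$ functions.*

1. *Equation (1) has a solution.*
2. *If $M$ is a surface, it has a solution with $k\le3$.*

The least such $k$ is the *(analytic) folding number* of $(f,g)$. Donatini and Frosini also specify, by the parity of $k$, which functions $c$ and $c'$ come from. This will not matter, since only one $k$ solves (1) in each of our examples.

For closed curves, the sharp bound on the folding number is 2 [9]. For surfaces, [8] leaves open whether the value 3 occurs, and more generally how the folding number depends on the dimension. To our knowledge, no published example has folding number greater than 2. Our first result shows that the bound for surfaces is sharp.

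**Theorem 1.2.** *On every closed non-orientable surface of genus at least 5, there is a nonempty $C^1$-open set of pairs $(f,g)$ with folding number 3.*

The bounds 2 and 3 suggest a bound of $n+1$ in dimension $n$. Our second result shows that there is no bound at all in the next dimension, even on $S^3$.

**Theorem 1.3.** *Let $M$ be any closed 3-manifold, or more generally any closed manifold of dimension $n\ge3$. For every $k\ge1$, there is a nonempty $C^1$-open set of pairs $(f,g)$ on $M$ with folding number $k$.*

By openness, the examples can be taken to be Morse functions. The supremum of the folding numbers in dimension $n$ is therefore $2$ for $n=1$, $3$ for $n=2$, and $\infty$ for all $n\geq 3$.

Our starting point is the idea of Cardona, Curry, Lam and Lesnick [4]. They compare two merge trees by presenting both with one combinatorial object carrying two label vectors, and they lift the labels to two functions on one complex. We build $f$ and $g$ in this way, with labels differing by at most 1, so that $d(f,g)\le1$ is immediate. The integers $0,1,\dots,k$ occur as labels, alternately of $f$ and of $g$. At $1,\dots,k-1$ the new cells collapse away, so these labels leave no critical values after smoothing.

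The main work is to prove $d(f,g)\ge1$. On a surface, a better homeomorphism would produce two disjoint one-sided loops with odd intersection number. In dimension three, it would force a sequence of components to merge too early, with a linking argument passing each early merge on to the next.

The proof of Theorem 1.2 uses non-orientability in an essential way. We make no claim about orientable surfaces or about non-orientable genus below five.

### 1.2 Other work on the values of such distances

The presentations of [4] adapt those of Bjerkevik and Lesnick [2], and lifting presentations to functions goes back to Lesnick [12]. The interleaving distance between merge trees is always a difference of node heights or half of one [1]. On orientable surfaces, Di Fabio and Landi identified $d$ with an edit distance on Reeb graphs [6].

Long chains of interleaving maps also appear in the study of homotopy interleavings [3], where Lanari and Scoccola used Toda brackets to obstruct rectification [11]. Our lower bounds are similar in spirit, but use intersections inside the manifold. Lemma 4.3 is an elementary relative of Milnor's triple linking number [13].

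## 2 Compatible presentations of functions

All homology groups, intersection numbers and linking numbers are taken modulo 2. We write $\{f\le t\}$ for a sublevel set.

Let $K$ be a triangulation of a closed surface or of $\mathbb R^3$. A **labeling** assigns a real number to each vertex, with all but finitely many vertices receiving the largest label. It extends linearly over the simplices to a function $f$. Let $K_{\le t}$ be the full subcomplex on the vertices with label at most $t$, and define $K_{<t}$, $K_{\ge t}$ and $K_{>t}$ likewise.

We use the following standard facts and their superlevel versions [15].

- The sets $\{f\le t\}$ and $\{f<t\}$ deformation retract, within each simplex, onto $K_{\le t}$ and $K_{<t}$.
- If $t$ is not a label, then $\{f\le t\}$ is a regular neighborhood of $K_{\le t}$.
- A subcomplex disjoint from $K_{\le t}$ is disjoint from $\{f\le t\}$.

**Definition 2.1.** A label $c$ is **removable** if $K_{\le c}$ is compact and collapses to $K_{<c}$, or if $K_{\ge c}$ is compact and collapses to $K_{>c}$. Otherwise it is **essential**.

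In $\mathbb R^3$ we will label polyhedra instead of vertices.

**Definition 2.2.** A **presentation** is a finite list of compact polyhedra $Y_i\subset\mathbb R^3$, called **pieces**, together with a label vector $(L_i)$ and a top label $T>\max_i L_i$. Two presentations are **compatible** if they have the same pieces and the same top label.

The next lemma is our version of the geometric lifting in [4].

**Lemma 2.3 (Lifting).** *Compatible presentations with label vectors $L,L'$ give labelings $f,g$ of one triangulation of $\mathbb R^3$ with $\|f-g\|_\infty\le\|L-L'\|_\infty$. For each labeling and each $t<T$, the complex $K_{\le t}$ is the union of the pieces with label at most $t$. Any finitely many further compact polyhedra may be required to be subcomplexes.*

*Proof.* Triangulate $\mathbb R^3$ so that all the given polyhedra are subcomplexes, and let $K$ be the barycentric subdivision. Give the barycenter of a simplex the least label of a piece containing that simplex, or $T$ if there is no such piece. The claims follow directly. ∎

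**Lemma 2.4 (Smoothing).** *Let $f$ come from a labeling, and let $\eta>0$. There are a compactly supported homeomorphism $h$ and a smooth function $f'$, constant outside a compact set, such that $\|f-f'\circ h\|_\infty\le\eta$ and every critical value of $f'$ is within $\eta$ of an essential label.*

The proof is in Appendix A. We will deduce both theorems from the following criterion.

**Lemma 2.5.** *Let $f,g:M\to\mathbb R$ be continuous with $d(f,g)=1$. Let $\mathcal E\subset\mathbb R$ be a finite set such that $k$ is the only positive integer that is a difference of two of its elements. Suppose that for every $\eta>0$ there are smooth functions $f',g'$ with $d(f,f'),d(g,g')\le\eta$, all of whose critical values are within $\eta$ of $\mathcal E$. Then some nonempty $C^1$-open set of pairs has folding number $k$.*

*Proof.* Let $\eta<\frac16$. Consider the pairs $(u,v)$ with $|d(u,v)-1|<3\eta$ whose critical values are at distance less than $2\eta$ from $\mathcal E$. They form a nonempty $C^1$-open set.

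By Theorem 1.1(1), each such pair satisfies an equation $m\cdot d(u,v)=|c-c'|$. In any such equation, $m\le2(\operatorname{diam}\mathcal E+1)$, and $m$ is within $(3m+4)\eta$ of a difference of elements of $\mathcal E$. Only finitely many integers and differences are involved. So for small $\eta$ the integer $m$ equals such a difference, and $m=k$. ∎

## 3 One third on surfaces

### 3.1 The two labelings

Take two projective lines $\kappa,\kappa'\subset\mathbb{RP}^2$, meeting at a point $x$. Choose distinct points $p,p'\in\kappa\setminus\{x\}$. They divide $\kappa$ into an arc $\gamma$ through $x$ and another arc $\alpha$. In the same way, points $q,q'$ divide $\kappa'$ into an arc $\delta$ through $x$ and another arc $\beta$.

Choose four disjoint closed discs that meet $\kappa\cup\kappa'$ only in the boundary points $p,p',q,q'$, respectively. Remove their interiors. Attach an annulus $A$ to the first two boundary circles and an annulus $B$ to the other two.

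Let $a,b$ be the core circles of $A,B$. Let $\nu\subset A$ be an arc from $p$ to $p'$ crossing $a$ once, and let $\nu'\subset B$ be an arc from $q$ to $q'$ crossing $b$ once. Choose the gluings so that $\nu\cup\alpha$ and $\nu'\cup\beta$ are two-sided. Since $\kappa$ and $\kappa'$ are one-sided, so are $\nu\cup\gamma$ and $\nu'\cup\delta$.

The result is a non-orientable surface of genus 5. For genus $r>5$, replace a disc away from all these sets by a non-orientable surface $X$ of genus $r-5$ with one boundary circle. For $r=5$, put $X=\emptyset$. Call the closed surface $M$.

Triangulate $M$ with all the named sets as subcomplexes, and subdivide barycentrically, so that every union of them is a full subcomplex. Label the vertices as follows.

| Vertices | $f$ | $g$ |
|---|---|---|
| $p$ | $0$ | $1$ |
| $x$ | $2$ | $1$ |
| $q$ | $2$ | $3$ |
| $p'$ | $-0.01$ | $0.98$ |
| $q'$ | $2.02$ | $3.01$ |
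| others on $\gamma$ | $1.5$ | $1$ |
| others on $\delta$ | $2$ | $1.5$ |
| others on $\partial A$ | $0.04$ | $1.03$ |
| others on $\partial B$ | $1.97$ | $2.96$ |
| others on $\alpha$ | $0.06$ | $1.05$ |
| others on $\beta$ | $1.95$ | $2.94$ |
| on $a\cup X$ | $5.07$ | $5.07$ |
| on $b$ | $-2.07$ | $-2.07$ |
| all others | $1.5$ | $1.5$ |

**Lemma 3.1.** *We have $\|f-g\|_\infty\le1$. Among the essential labels of $f$ and $g$, the only positive integer difference is $3-0$.*

*Proof.* The inequality can be read from the table. The label 1 of $g$ is removable, since $K_{\le1}=b\cup\gamma$ collapses to $K_{<1}=b\cup\{p'\}$. The label 2 of $f$ is removable, since $K_{\ge2}=a\cup X\cup\delta$ collapses to $K_{>2}=a\cup X\cup\{q'\}$. Distinct non-integer labels have distinct fractional parts. ∎

### 3.2 The lower bound

**Proposition 3.2.** $d(f,g)=1$.

*Proof.* Suppose that a homeomorphism $h$ satisfies $\|f-g\circ h\|_\infty<1$. Put $\tilde f=f\circ h^{-1}$.

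*Step 1: $h$ fixes the classes $[a]$ and $[b]$.* These classes are linearly independent. The circle $h(b)$ lies in $\{g<-1.07\}$, which retracts onto $b$. Hence $h_*[b]=[b]$.

The set $\{g\le1.04\}$ has two components: a regular neighborhood of $b$, and a regular neighborhood $N$ of $\gamma\cup\partial A$. Its interior contains $h(\partial A)$. Both circles of $h(\partial A)$ have class $h_*[a]\notin\{0,[b]\}$, so both lie in $N$. The only classes of $H_1(M)$ carried by $N$ are $0$ and $[a]$, so $h_*[a]=[a]$.

Similarly, $h^{-1}(\partial B)$ lies in the interior of $\{f\ge1.96\}$. The components of this set are regular neighborhoods of $\delta\cup\partial B$, of $a$, and of $X$ if $X\neq\emptyset$. Only the first, which we call $N'$, carries $[b]$. Thus $h^{-1}(\partial B)\subset N'$.

*Step 2: two one-sided loops.* The surface $J=A\cup N$ is a regular neighborhood of $A\cup\gamma$. Its first homology is generated by $a$, which is two-sided, and $\nu\cup\gamma$, which is one-sided and crosses $a$ once. Therefore a loop in $J$ is one-sided exactly when its intersection number with $a$ is 1.

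The complement $M\setminus J$ is an open Möbius band with $B$ and $X$ inserted. It is connected and misses $h(\partial A)$, so it lies either inside or outside the annulus $h(A)$. It is non-orientable, so it lies outside. Hence $h(A)\subset J$.

The points $h(p)$ and $h(p')$ lie in $N\cap\{g<1\}$, which retracts onto $p'$. Join them by a path $\gamma'$ in this set. On $\gamma'$ we have $0.98\le g<1$ and $\tilde f<2$, so $\gamma'$ misses $h(a)$.

The loop $h(\nu)\cup\gamma'$ lies in $J$ and crosses $h(a)$ once. Since $h_*[a]=[a]$, it is one-sided. Since $h(\nu\cup\alpha)$ is two-sided, the loop
$$\ell=h(\alpha)\cup\gamma'$$
is one-sided.

Apply the same argument to $h^{-1}$, $B$ and $N'$. It gives a path $\delta'$ from $h^{-1}(q)$ to $h^{-1}(q')$, on which $2<f\le2.02$, such that
$$\ell'=\beta\cup h(\delta')$$
is one-sided.

*Step 3: the loops intersect.* On both loops we have $-2<g<4$, so they miss $a$, $b$ and $X$. The group $H_1(M\setminus X)$ has basis
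$$\kappa,\quad a,\quad b,\quad \nu\cup\alpha,\quad\nu'\cup\beta .$$
The classes having intersection number zero with both $a$ and $b$ are spanned by $\kappa,a,b$. As $a$ and $b$ are two-sided, $[\ell]$ and $[\ell']$ both lie in $[\kappa]+\operatorname{span}([a],[b])$. Hence $\ell\cdot\ell'=\kappa\cdot\kappa=1$.

*Step 4: the loops are disjoint.* On $\gamma'$ we have $g<1$ and $\tilde f<2$. On $h(\alpha)$ we have $\tilde f\le0.06$ and $g<1.06$. So $\tilde f+g<3$ on $\ell$.

On $h(\delta')$ we have $\tilde f>2$ and $g>1$. On $\beta$ we have $g\ge2.94$ and $\tilde f>1.94$. So $\tilde f+g>3$ on $\ell'$. This contradicts Step 3. ∎

*Proof of Theorem 1.2.* Apply Lemma 2.5 with $\mathcal E$ the set of essential labels. Its hypotheses hold by Lemmas 2.4 and 3.1 and Proposition 3.2. ∎

## 4 Every folding number in dimension three

Fix $k\ge1$. We construct compatible presentations in $\mathbb R^3$ whose lowest pieces are circles $W_0,\dots,W_k$. Between consecutive circles we place a block. The $j$th block turns an early connection from $W_{j-1}$ to $W_j$ into an early connection from $W_j$ to $W_{j+1}$.

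### 4.1 The pieces

Use coordinates $(x,y,z)$. Put $o_j=(j,0,0)$. Let $e_j=(0,1,0)$ for even $j$ and $e_j=(0,0,1)$ for odd $j$, and put $q_j=o_j+e_j$. Let $\Delta_j$ be the triangle with edges
$$\gamma_j=[o_j,q_j],\qquad\alpha_j=[q_j,o_{j+1}],\qquad\mu_j=[o_j,o_{j+1}].$$

For $0\le j\le k$, let $W_j$ be the boundary of the triangle with vertices $o_j$, $(j,-2,-1)$ and $(j,-1,-2)$. These circles are pieces, and so is the arc $V_0=\gamma_0\cup\alpha_0$.

Now let $1\le j\le k-1$. Let $m_j$ be the image of $\Delta_{j-1}$ under the homothety with center $o_j$ and ratio $\frac12$. Let $\Delta_{j-1}^\circ$ be the closure of $\Delta_{j-1}\setminus m_j$. The vector $e_j$ is normal to $m_j$, and we form three stacked prisms
$$\Pi_j=m_j+[-1,0]e_j,\qquad V_j=m_j+[0,1]e_j,\qquad C_j=m_j+[1,2]e_j .$$

Choose a thin polyhedral solid torus $N_j\subset\Pi_j$ that meets $\partial\Pi_j$ exactly in $\partial m_j$, with $\partial m_j$ a longitude of $N_j$. Write $c_j$ for its core and $b_j\subset\partial N_j$ for a meridian. Choose a triangular loop $a_j\subset C_j$ that meets $\partial C_j$ only at $q_j$.

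The $j$th block has seven pieces:

- the annulus $A_j$ swept out by translating $W_{j-1}$ to $W_j$;
- the disc $D_j=\Delta^\circ_{j-1}\cup\big(\partial(V_j\cup C_j)\setminus\operatorname{int}m_j\big)$, whose boundary is $\partial\Delta_{j-1}$;
- the graph $Q_j=\alpha_j\cup a_j$;
- $T_j=\Delta^\circ_{j-1}\cup\partial N_j$;
- $R_j=\Delta_{j-1}\cup\partial C_j$;
- the solids $V_j$ and $N_j$.

Thus $D_j$ is a cup that contains the loop $a_j$ in its hollow, and $N_j$ is a ring under the opening of the cup. The arc $\alpha_j$ ties $a_j$ to $W_{j+1}$ through the wall of the cup.

Apart from $\alpha_j$, the block lies in the slab $j-1\le x\le j$. Apart from $A_j$, it meets the plane $x=j-1$ only in $\gamma_{j-1}$, and it meets $A_j$ only in $\mu_{j-1}$.

The last piece is a ball $\mathcal B$ containing all the others in its interior.

Put $I_0=J_0=W_0\cup\dots\cup W_k\cup V_0$. For $1\le j\le k-1$, define
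$$G_j=J_{j-1}\cup A_j\cup D_j,\qquad I_j=G_j\cup Q_j\cup T_j,\qquad J_j=I_j\cup R_j\cup V_j .$$

**Lemma 4.1.** *Let $1\le j\le k-1$.*

1. *$H_1(G_j)$ has a basis consisting of $W_j,\dots,W_k$ and the $a_i,b_i$ with $i<j$. The circles $W_0,\dots,W_j$ are homologous in $G_j$.*
2. *Adding $\partial\Delta_{j-1}$ to this list gives a basis of $H_1(I_{j-1}\cup A_j)$.*
3. *Adding $a_j$ to the list in (1) gives a basis of $H_1(G_j\cup Q_j)$. Adding both $a_j$ and $b_j$ gives a basis of $H_1(I_j)$ and of $H_1(J_j)$.*
4. *$H_2(I_j)$ has a basis consisting of the $\partial N_i$ with $i\le j$ and the $\partial C_i$ with $i<j$.*

*Proof.* We use induction, starting from the basis $W_0,\dots,W_k$ of $H_1(J_0)$.

Attaching $A_j$ to $I_{j-1}$ or $J_{j-1}$ adds the edge $\mu_{j-1}$, which creates the class $\partial\Delta_{j-1}$, and a 2-cell, which identifies $W_{j-1}$ with $W_j$. The disc $D_j$ then kills $\partial\Delta_{j-1}$. Next, $\alpha_j$ joins two components and $a_j$ adds a loop. The torus $\partial N_j$ is attached along $\partial m_j$, which is contractible in $D_j$. It therefore adds the classes $b_j$ and $\partial N_j$.

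Finally, $R_j\cup V_j$ adds three cells: $m_j$, $m_j+e_j$ and $V_j$. The first and third cancel by a collapse, and the second creates the class $\partial C_j$. ∎

We also need some polyhedra that are not pieces. Let $F_j$ be a disc in the interior of $\Pi_j$ with boundary $c_j$. Let $\Lambda_j\subset\operatorname{int}C_j$ be a small circle linking $a_j$, and let $\Lambda'_j$ be a small circle linking $W_{j+1}$. Choose them to bound small discs that each meet $I_j$ in a single point. In Lemma 2.3, we require $c_j,F_j,\Lambda_j,\Lambda_j'$ to be subcomplexes.

### 4.2 The two label vectors

Write $\varphi_j$ for $f$ when $j$ is even and for $g$ when $j$ is odd. Put
$$\langle i\rangle_j=\frac{10j+i}{100k}\qquad(0\le i\le6).$$
Choose numbers
$$w_k<\dots<w_0<-10,\qquad k+10<t_{k-1}<\dots<t_0<T,$$
with consecutive gaps greater than 2 and with distinct fractional parts in $(0.7,0.8)$.

In both presentations, $W_j$ has label $w_j$, the solid torus $N_j$ has label $t_j$, the ball $\mathcal B$ has label $t_0$, and the top label is $T$. The arc $V_0$ has label 0 for $f$ and label 1 for $g$. The other labels are as follows.

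| Piece | Label for $\varphi_{j-1}$ | Label for $\varphi_j$ |
|---|---|---|
| $A_j$ | $j-1+\langle1\rangle_j$ | $j-2+\langle2\rangle_j$ |
| $Q_j$ | $j-1+\langle4\rangle_j$ | $j+\langle3\rangle_j$ |
| $T_j$ | $j-1+\langle6\rangle_j$ | $j+\langle5\rangle_j$ |
| $R_j$ | $j+\frac12+\langle0\rangle_j$ | $j+\frac12+\langle0\rangle_j$ |
| $V_j$ | $j+1$ | $j+\frac12+\langle0\rangle_j$ |
| $D_j$ | $j+1$ | $j$ |

Let $f,g$ be the functions given by Lemma 2.3.

Let $G_j^-$ be the union of the pieces listed in $J_{j-1}\cup A_j$ other than $V_{j-1}$ and $D_{j-1}$. Sorting the labels gives the following complexes for $1\le j\le k-1$.

| Function | Level $t$ | $K_{\le t}$ |
|---|---|---|
| $\varphi_{j-1}$ | $j-1+\langle0\rangle_j$ | $I_{j-1}$ |
| $\varphi_{j-1}$ | $j-1+\langle2\rangle_j$ | $I_{j-1}\cup A_j$ |
| $\varphi_{j-1}$ | $j-1+\langle4\rangle_j$ | $I_{j-1}\cup A_j\cup Q_j$ |
| $\varphi_j$ | $j-\frac14<t<j$ | $G_j^-$ |
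| $\varphi_j$ | $j\le t\le j+\langle2\rangle_j$ | $G_j$ |
| $\varphi_j$ | $j+\langle4\rangle_j$ | $G_j\cup Q_j$ |
| $\varphi_j$ | $j+\langle6\rangle_j$ | $I_j$ |
| either | $k+1$ | $J_{k-1}$ |

The fourth row also holds for $j=k$, with $A_k=\emptyset$. The circles $W_{k-1}$ and $W_k$ lie in different components of $G_k^-$. This is clear for $k=1$. For $k\ge2$, the component of $W_k$ is $W_k\cup Q_{k-1}\cup\partial C_{k-1}$.

**Lemma 4.2.** *We have $\|f-g\|_\infty\le1$. For $1\le j\le k-1$, the complex $G_j$ collapses to $G_j^-$. Among the essential labels, the only positive integer difference is $k-0$.*

*Proof.* The two labels of each piece differ by at most 1, which gives the inequality.

For $j\ge2$ we have $D_{j-1}\subset R_{j-1}\cup V_{j-1}$, so $G_j=G_j^-\cup V_{j-1}\cup D_j$. The prism $V_{j-1}$ meets $G_j^-$ in its two end triangles. Collapse it onto these triangles and the edge $\gamma_{j-1}$. Then collapse $D_j$ from its free arc $\gamma_{j-1}$ onto $\alpha_{j-1}\cup\mu_{j-1}$. For $j=1$, collapse $D_1$ from $V_0$ onto $\mu_0$.

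The integer labels are $0,\dots,k$, and $j$ is a label only of $\varphi_j$. We have just shown that $1,\dots,k-1$ are removable. Distinct non-integer labels have distinct fractional parts. ∎

We now transfer the functions to a closed manifold $M$ of dimension $n\ge3$. Let $P$ be a point if $n=3$, and let $P=S^{n-3}$ otherwise. Then $\mathbb R^3\times P$ embeds as an open subset of a chart of $M$. Pull $f$ and $g$ back to this subset, and extend them by the constant $T$. We keep the same names for the resulting functions. For the three-dimensional case, the factor $P$ can be ignored throughout.

### 4.3 A linking lemma

Let $\Lambda\cup\Lambda'\subset\mathbb R^3$ be a two-component unlink, with complement $Y_0$. Let $\xi,\xi'\in H^1(Y_0)$ be the linking numbers with $\Lambda$ and $\Lambda'$. The components bound disjoint discs, so $\xi\smile\xi'=0$.

Let $s\in H^2(Y_0)$ be the intersection number with an arc from $\Lambda$ to $\Lambda'$. Let $\tilde Y_0$ be the double cover defined by $\xi+\xi'$. We use the same symbols for these classes and their pullbacks.

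**Lemma 4.3.** *For $\sigma\in H_2(\tilde Y_0)$ and $\tau\in H_1(\tilde Y_0)$, we have $\sigma\cdot\tau=s(\sigma)\,\xi(\tau)$.*

*Proof.* The group $\pi_1(Y_0)$ is free on two meridians $v,v'$. So $\pi_1(\tilde Y_0)$ is generated by $v^2$, $v'^2$ and $vv'$. Fix a cycle representing $\sigma$.

The first two generators have $\xi=0$. Their homology classes have representatives arbitrarily close to the link, and these miss $\sigma$.

The third has $\xi=1$. It is represented by the two lifts of an arc from near $\Lambda$ to near $\Lambda'$, joined by short arcs close to the link. Its intersection number with $\sigma$ is therefore $s(\sigma)$. ∎

Let $\pi\in H^{n-3}(P)$ be the top class. Let $S$ be a 2-cycle and $u$ an $(n-2)$-cycle in $\tilde Y_0\times P$. Since $H_3(\tilde Y_0)=0$, Lemma 4.3 and the Künneth formula give
$$S\cdot u=s(S)\,(\xi\smile\pi)(u)+s(u)\,(\xi\smile\pi)(S),\tag{2}$$
where the second term is present only when $n=4$.

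### 4.4 The lower bound

**Proposition 4.4.** *On $M$ we have $d(f,g)=1$.*

Suppose for a contradiction that $\|f-g\circ h\|_\infty\le\varepsilon<1$. After increasing $\varepsilon$, we may assume that $k\varepsilon>k-\frac14$. From now on, $\varphi_j$ means $g\circ h$ when $j$ is odd.

Each of the two functions has its own product coordinates: the given embedding of $\mathbb R^3\times P$ for $f$, and its composite with $h^{-1}$ for $g\circ h$. For $Y\subset\mathbb R^3$, write $\hat Y^\varphi$ for $Y\times P$ and $Y^\varphi$ for $Y\times\{\mathrm{pt}\}$, in the coordinates of $\varphi$. If $\psi$ is the other function, then
$$\hat{\mathcal B}^\varphi\subset\{\varphi\le t_0\}\subset\{\psi<T\}.\tag{3}$$
In particular, $\hat{\mathcal B}^\varphi$ lies in the coordinate domain of $\psi$.

We first identify the low components of the two functions. Let $\Omega_i$ be the component of $\{f\le-8\}$ containing $\hat W_i^f$.

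**Lemma 4.5.** *Let $\varphi,\psi$ be the two functions, in either order.*

1. *$\Omega_i$ contains $\hat W_i^\varphi$, and the inclusion is a homotopy equivalence.*
2. *The circles $W_i^\varphi$ and $W_i^\psi$ are homologous in $\Omega_i$.*
3. *The fiber $\{o_i\}\times P$ of $\varphi$ evaluates to 1 under the class $\pi$ of $\psi$.*

*Proof.* Consider the inclusions
$$\{\varphi_1\le-9\}\subset\{\varphi_0\le-8\}\subset\{\varphi_1\le-7\}\subset\{\varphi_0\le-6\}.$$
Both composites of two consecutive inclusions are homotopy equivalences, so all three inclusions are. Hence $\Omega_i$ contains exactly one $\hat W_l^{\varphi_1}$, and is homotopy equivalent to it. The minima of the two functions on $\Omega_i$ are $w_i$ and $w_l$. They differ by less than 1, so $l=i$. This proves (1).

The projection $\Omega_i\to P$ in the coordinates of $\psi$ is onto in homology, and its kernel on $H_1$ is spanned by $W_i^\psi$. By the inclusion (3), the nonzero class $W_i^\varphi$ lies in this kernel. This proves the second claim. The third follows because $H_{n-3}(\Omega_i)$ is spanned by the fiber of $\varphi$ and, if $n=4$, by $W_i^\varphi$. ∎

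For $0\le j\le k-1$, consider the following statement.

> $(E_j)$ There is a path from $\Omega_j$ to $\Omega_{j+1}$ in $\{\varphi_j\le j\varepsilon\}\cup\{\varphi_{j-1}\le j-1+\langle4\rangle_j\}$.

**Lemma 4.6 (Propagation).** *For $1\le j\le k-1$, statement $(E_{j-1})$ implies $(E_j)$.*

*Proof.* Write $\varphi=\varphi_{j-1}$, $\psi=\varphi_j$ and $\langle i\rangle=\langle i\rangle_j$. Put
$$L_0=\{\varphi\le j-1+\langle0\rangle\},\qquad U=\{\psi\le j+\langle4\rangle\},\qquad U'=\{\psi\le j+\langle6\rangle\}.$$
Let $L$, $Z$ and $Z_1$ be the components containing $\Omega_j$ of
$$\{\varphi\le j-1+\langle2\rangle\},\qquad\{\psi\le j\varepsilon\},\qquad\{\psi\le j+\langle2\rangle\},$$
respectively. Their homotopy types are given by the second table in Section 4.2. We have $L\cup Z\subset Z_1\subset U\subset U'$. By Lemma 4.2, the inclusion $Z\subset Z_1$ is a homotopy equivalence.

Let $Z_0$ be the connected set
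$$\Big(A_1\cup\dots\cup A_j\cup\bigcup_{i<j}(Q_i\cup T_i)\Big)\times P$$
in the coordinates of $\psi$. On it $\psi\le j-2+\langle2\rangle$, so $Z_0\subset L\cap Z$.

By Lemma 4.1(1), $H_1(Z)$ is generated by $W_j^\psi$, the loops $a_i^\psi,b_i^\psi$ with $i<j$, and the fiber over $o_j$ if $n=4$. These generators lie in $Z_0$. On them $\psi\le j-2+\langle0\rangle$, so they also lie in $L_0$.

*Step 1: there is a loop $z$ in $L\cap Z$ that bounds in $Z$ and is homologous in $L$ to $\partial\Delta_{j-1}^\varphi$.*

The path $\lambda$ given by $(E_{j-1})$ lies in $L_0\cap L\cap Z$. Extend it inside $\Omega_{j-1}$ and $\Omega_j$ so that it has the same endpoints as $\mu_{j-1}^\psi\subset A_j^\psi\subset Z_0$.

By excision, the pair $(L,L\cap L_0)$ has the cohomology of $(A_j,\partial A_j)\times P$. Let $\omega$ generate its first cohomology. By Lemma 4.1(2), the restriction $H^1(L)\to H^1(\hat A_j^\varphi)$ is onto. Hence every class in $H^2(L,L\cap L_0)$ has the form $\omega\smile\theta$ with $\theta\in H^1(L)$.

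By Lemmas 4.5 and 4.1, the boundary of the annulus $A_j^\psi$ represents $W_{j-1}^\varphi+W_j^\varphi\ne0$ in $H_1(L_0)$. So this annulus is nonzero in $H_2(L,L\cap L_0)$, and some $\omega\smile\theta$ evaluates to 1 on it. In particular, $\omega$ restricts nontrivially to $(A_j^\psi,\partial A_j^\psi)$. This means that $\omega(\mu_{j-1}^\psi)=1$.

Since $\omega(\lambda)=0$, the loop $\lambda\cup\mu_{j-1}^\psi$ has $\omega=1$. Add generators of $H_1(Z)$ to it, joined to it by paths in $Z_0$, to obtain a loop $z$ that bounds in $Z$. The generators lie in $L_0$, so $\omega(z)=1$.

As $Z\subset\{\varphi\le k+1\}$, the class of $z$ is a nonzero element of the kernel of
$$H_1(L)\to H_1(\{\varphi\le k+1\}).$$
By Lemma 4.1(2) and (3), this kernel is spanned by $\partial\Delta_{j-1}^\varphi$.

*Step 2: the cores $c_j^\varphi$ and $c_j^\psi$ are homologous in $O=\hat N_j^\psi\setminus U'$.*

By Lemma 4.1(4) and Alexander duality, the bounded components of $\mathbb R^3\setminus I_j$ are the sets $\operatorname{int}N_i$ with $i\le j$ and the sets $\operatorname{int}C_i\setminus a_i$ with $i<j$. So $O$ is a component of $M\setminus U'$, and every other component contains a point where $\psi\ge t_{j-1}$. The inclusion $O\subset\hat N_j^\psi$ is a homotopy equivalence.

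On the boundary of $\hat N_j^\varphi$ we have $\varphi\le j-1+\langle6\rangle$, so this boundary lies in $U'$. Each component of $M\setminus U'$ is therefore contained in $\hat N_j^\varphi$ or disjoint from it. On $\hat N_j^\varphi$ we have $\psi<t_j+1<t_{j-1}$, so only $O$ can be contained in it. On the core $c_j^\varphi$ we have $\varphi=t_j$, so the core misses $U'$. Hence
$$c_j^\varphi\subset O\subset\hat N_j^\varphi\subset U'\cup O .$$

The core $c_j^\varphi$ is nonzero in $H_1(\hat N_j^\varphi)$, and hence in $H_1(O)$. By (3), its projection to $P$ in the coordinates of $\psi$ is null-homologous. So it is homologous in $O$ to $c_j^\psi$.

*Step 3: a 2-cycle in a double cover.*

Apply Section 4.3 to $\Lambda_j\cup\Lambda_j'$. Let $Y$ be $Y_0\times P$ in the coordinates of $\psi$, and let $\tilde Y$ be its double cover. Then $Y$ contains $U'$ and $\hat\Pi_j^\psi$. We have five homologies in $Y$, each supported in the set written above its sign:
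$$0\ \overset{Z}{\sim}\ z\ \overset{L}{\sim}\ \partial\Delta_{j-1}^\varphi\ \overset{(T_j\cup N_j)^\varphi}{\sim}\ c_j^\varphi\ \overset{O}{\sim}\ c_j^\psi\ \overset{F_j^\psi}{\sim}\ 0.\tag{4}$$
Let $S$ be the sum of five 2-chains realizing them. It is a cycle.

The classes $\xi$ and $\xi'$ vanish on each of the five sets. Indeed, they vanish on $Z_1$, which contains the first two. The third is homotopy equivalent to its circle $\partial\Delta_{j-1}^\varphi\subset L$. The last two lie in $\hat\Pi_j^\psi$.

So the cover is trivial over each set. Each of the four intermediate cycles in (4) is a single loop, so the five chains can be lifted in turn with matching boundaries. This gives a cycle $\tilde S$ in $\tilde Y$ that projects to $S$.

We claim that $s(S)=1$. The first four chains add up to a chain in $U'\cup\hat N_j^\psi$ with boundary $c_j^\psi$. This set is homotopy equivalent to $(I_j\cup N_j)\times P$. By Lemma 4.1(4), $H_2(I_j\cup N_j)$ is spanned by the $\partial N_i$ and $\partial C_i$ with $i<j$, all of which bound in $Y_0$. Thus
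$$s=0\quad\text{on }U'\cup\hat N_j^\psi.\tag{5}$$

To compute $s(S)$, we may therefore replace the first four chains by any chain in this set with the same boundary. In the coordinates of $\psi$, take the cup $\partial(V_j\cup C_j)\setminus\operatorname{int}m_j$ together with an annulus in $N_j$ from $\partial m_j$ to $c_j$. This annulus, $F_j$ and $m_j$ form a cycle in the ball $\Pi_j$. Hence $s(S)=s(\partial(V_j\cup C_j))$. The sphere $\partial(V_j\cup C_j)$ separates $\Lambda_j$ from $\Lambda_j'$, which proves the claim.

*Step 4: the cycle $S$ meets $\Gamma=\hat Q_j^\varphi\cup\hat W_{j+1}^\varphi$.*

The set $\Gamma$ is connected and lies in $\{\varphi\le j-1+\langle4\rangle\}\subset U$.

We first show that $\xi(a_j^\varphi)=1$. Otherwise, by Lemma 4.1(3), the loop $a_j^\varphi$ would be homologous in $U$ to a cycle in $Z_0\cup\Omega_{j+1}\subset L\cup\Omega_{j+1}$. The same homology would hold in $\{\varphi\le k+1\}\supset U$. But by Lemma 4.1, the class $a_j$ is not in the image of $H_1(I_{j-1}\cup A_j)\to H_1(J_{k-1})$.

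By Lemma 4.5, the circle $W_{j+1}^\varphi$ has $\xi=0$ and $\xi'=1$. So there is a loop $\rho$ in $Q_j\cup W_{j+1}$, based at $o_{j+1}$, with $\xi(\rho^\varphi)=\xi'(\rho^\varphi)=1$. Let $u:S^1\times P\to\Gamma$ be $\rho\times\mathrm{id}$ in the coordinates of $\varphi$.

The class $\xi$ vanishes on the fiber $\{\mathrm{pt}\}\times P$ of $u$, which lies in $\Omega_{j+1}$. So does $\xi'$. This needs an argument only when $n=4$, and then it follows by evaluating $\xi\smile\xi'=0$ on the torus $u$. Hence $u$ lifts to a map $\tilde u$ into $\tilde Y$.

By Lemma 4.5(3), we have $(\xi\smile\pi)(u)=1$. When $n=4$, we also have $s(u)=0$ by (5). Formula (2) now gives $\tilde S\cdot\tilde u=1$. Therefore $\Gamma$ meets one of the five sets in (4).

*Step 5: the set that $\Gamma$ meets is $Z$.*

It misses $L$, because $\Gamma$ and $L$ lie in different components of $\{\varphi\le j-1+\langle4\rangle\}$. It misses $(T_j\cup N_j)^\varphi$, because $Q_j\cup W_{j+1}$ and $T_j\cup N_j$ are disjoint in $\mathbb R^3$. It misses $O$ and $F_j^\psi$, because both are disjoint from $U$. For $F_j^\psi$, this uses that $F_j$ is a subcomplex disjoint from $G_j\cup Q_j$.

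So $\Gamma$ meets $Z$. Then $Z\cup\Gamma$ contains a path from $\Omega_j$ to $\Omega_{j+1}$, which proves $(E_j)$. ∎

*Proof of Proposition 4.4.* The arc $V_0^f$ lies in $\{f\le0\}$, so $(E_0)$ holds. By Lemma 4.6, so does $(E_{k-1})$. The path it provides lies in $\{\varphi_k\le k\varepsilon\}$. This set retracts onto $G_k^-\times P$, where $W_{k-1}$ and $W_k$ lie in different components. This contradiction shows that $d(f,g)\ge1$. Lemma 4.2 gives the reverse inequality. ∎

*Proof of Theorem 1.3.* Apply Lemma 2.4 to $f$ and $g$ on $\mathbb R^3$. Transfer the resulting smooth functions to $M$ as in Section 4.2. This does not change their critical values. The compactly supported homeomorphisms, multiplied by $\mathrm{id}_P$, extend over $M$ by the identity. By Lemma 4.2 and Proposition 4.4, the hypotheses of Lemma 2.5 hold with $\mathcal E$ the set of essential labels. ∎

## Appendix A. Proof of Lemma 2.4

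Choose numbers $s_0<\dots<s_N$ that are not labels, with the image of $f$ inside $(s_0,s_N)$. Arrange that each interval $[s_{i-1},s_i]$ has length at most $\eta$ and contains at most one label.

Suppose that such an interval contains no essential label. Then the sublevel sets at its two ends, or the superlevel sets at its two ends, are nested regular neighborhoods of one polyhedron. Here we use that a regular neighborhood of a polyhedron is also a regular neighborhood of any polyhedron to which it collapses. The region $f^{-1}[s_{i-1},s_i]$ between them is therefore a product cobordism [15, Chapter 3].

In dimension at most three, the piecewise linear and smooth classifications agree [14]. In particular, a compactly supported homeomorphism $h$ takes the disjoint closed hypersurfaces $f^{-1}(s_i)$ to smooth ones, and the images of the product regions are smooth products.

Near each hypersurface $h(f^{-1}(s_i))$, define $f'$ to be $s_i$ plus a small collar coordinate. Extend it smoothly over each region $h(f^{-1}[s_{i-1},s_i])$ with values in $[s_{i-1},s_i]$. Choose the extension to have no critical points on the product regions. In the case of $\mathbb R^3$, choose it to equal the largest label outside a compact set.

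Then $\|f-f'\circ h\|_\infty\le\eta$, and each critical value of $f'$ lies in an interval that contains an essential label. ∎
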